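# Greene's theorem for Berele's symplectic insertion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roby and Terada computed Berele's correspondence by local rules. They asked for an analogue of Greene's theorem and for a direct way to recover the cancellations from the output. We answer both questions. Every shape in their diagram, and the whole symplectic tableau, is given by an explicit formula in terms of disjoint increasing subsequences. The inverse correspondence is given by a last-passage formula. Both results come from local rules that work over any semifield, accept arbitrary matrices as input, and run backwards from the two tableaux alone. We solve these rules by minors of a conjugate of a square-zero matrix. This also realizes Berele's shapes as Smith normal forms.

## 1. Introduction

Fix $n$, and put $N=2n$ and $[j]=\{1,\dots,j\}$. We write the alphabet $1<\bar1<\dots<n<\bar n$ as $1<2<\dots<N$, so that $k$ and $\bar k$ become $2k-1$ and $2k$.

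The *pattern* of a semistandard tableau is $(\lambda^1,\dots,\lambda^N)$, where $\lambda^j$ is the shape formed by the entries $\le j$. It interlaces: $\lambda^j_r\ge\lambda^{j-1}_r\ge\lambda^j_{r+1}$. The tableau is *symplectic* if row $k$ contains only letters $\ge 2k-1$ for every $k$. Equivalently, each $\lambda^j$ has at most $\lceil j/2\rceil$ parts.

*Berele insertion* [Be] of a letter into a symplectic tableau is Schensted row insertion with one exception. The first time a letter $2k-1$ would bump a letter $2k$ out of row $k$, both letters are erased, and the hole slides to an outer corner by jeu de taquin. This is a *$k$-cancellation*. The result is always symplectic.

Inserting a word $w$ into the empty tableau gives a tableau $P(w)$ and a sequence of shapes $Q(w)$. Let $c_k(w)$ be the number of $k$-cancellations that occur.

More generally, let $w=v_1\cdots v_m$ with each $v_t$ weakly increasing. This is the same as a matrix $(\alpha_j(t))$ of nonnegative integers, where $\alpha_j(t)$ counts the letters $j$ in $v_t$. During the insertion of $v_t$, all cancellations come first [Su]; we reprove this in §5. We use two shapes:

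- $\mu(t)$ is the shape of $P(v_1\cdots v_t)$;
- $\kappa(t)$ is the shape reached after the cancellations caused by $v_t$ and before its additions.

Then $Q$ denotes the sequence $\mu(0),\kappa(1),\mu(1),\dots,\kappa(m),\mu(m)$. If every $v_t$ is a single letter, $\kappa(t)$ is the smaller of $\mu(t-1)$ and $\mu(t)$, and $Q$ is equivalent to $Q(w)$.

### 1.1 Previous results

Berele [Be] proved that $w\mapsto(P,Q)$ is a bijection. The extension to matrices is due to Sundaram [Su] and, in the form above, to Kobayashi and Matsumura [KM].

Roby and Terada [RT, Theorem 3.1] proved that the Berele shapes of the subwords cut out by the rectangles of a grid obey local rules. Their rules can be reversed once the right edge of the grid and its division into strata are known. These data involve the numbers $c_k$, which $P$ does not record, so their inverse algorithm tests hypotheses row by row. Among the problems they left open are the following.

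1. Extend the Greene–Kleitman description [Gr] of Schensted's shape to Berele's shape. They report that "all efforts to date have failed".
2. Find the numbers $c_k$ directly from $(P,Q)$.
3. Connect the algorithm with flags or similar geometric objects.

Since then, Nteka [Nt] has rewritten one-letter insertion as a particle dynamics on patterns and $q$-deformed it. Cuenca and Mucciconi [CM] analysed this dynamics with random matrix input. Watanabe [Wa] interpreted the insertion through quantum symmetric pairs, and Azenhas [Az] studied the inverse of the associated branching bijection by reverse bumping. Terada's geometric model [Te] concerns a different correspondence, for Brauer diagrams. To my knowledge, the three problems above have remained open.

### 1.2 The Greene theorem

For $S\subseteq[N]$, an *$S$-family* in $w$ is a family $(u_s)_{s\in S}$ of disjoint, possibly empty, weakly increasing subsequences such that all letters of $u_s$ are $\ge s$. Let $G_S(w)$ be the largest total length of an $S$-family.

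The number $G_{[r]}(w)$ is Greene's classical invariant. Indeed, given $r$ disjoint weakly increasing subsequences, move all their 1's to the subsequence containing the last of these 1's. Then do the same with the 2's of the other subsequences, and so on.

Let $w^{\le j}$ be the subword of letters $\le j$. Put
$$\Omega=\{1,3,\dots,N-1\},\qquad \Omega_j=\Omega\cap[j],\qquad I^\circ=[N]\setminus\{i+1:i\in I\}\quad(I\subseteq\Omega).$$
Thus $I$ is a set of unbarred letters, and $I^\circ$ omits exactly their barred partners.

**Theorem 1.** *Let $(\lambda^j)$ be the pattern of $P(w)$. For $j\in[N]$ and $1\le r\le\lceil j/2\rceil$,*
$$\lambda^j_1+\dots+\lambda^j_r=\max_{I\subseteq\Omega_j,\ |I|=r}\bigl(G_I(w^{\le j})+G_{I^\circ}(w)\bigr)-|w|. \tag{1}$$

The case $j=N$ gives the shape of $P(w)$. Applied to subwords, it gives $Q(w)$ and every shape in the Roby–Terada diagram, without recursion.

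**Corollary.**

(a) *$c_1(w)+\dots+c_k(w)=|w^{\le 2k}|-G_{\Omega_{2k}}(w^{\le 2k})$.*

(b) *The total number of cancellations is the least number of letters whose deletion from $w$ leaves a word with a symplectic Schensted tableau.*

(c) *The first row of $P(w)$ has length $\max_k(\ell_k-d_k)$. Here $\ell_k$ is the greatest length of a weakly increasing subsequence in the letters $\ge2k-1$, and $d_k$ is the length of row $2k$ of the Schensted tableau of $w^{\le 2k}$.*

**Example.** The running example of [RT] is $w=61465213624354233613$, with shape $(5,3)$. Here $(\ell_k)=(7,5,4)$ and $(d_k)=(2,1,1)$, so (c) gives $5$. Also $G_\Omega(w)=14$, attained by $1222333$, $444$, $6666$. So (1) gives total size $2\cdot14-20=8$.

Some subtraction is unavoidable in (1), because $21$ has empty shape and its one-letter subwords do not. The maximum over $I$ is also needed. For $w=321$ and $j=N=4$, the choices $I=\{1\}$ and $I=\{3\}$ give $0$ and $1$.

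### 1.3 Reversible local rules

A *semifield* is an abelian multiplicative group with a commutative, associative addition over which multiplication distributes. Examples are the positive elements of an ordered field and the tropical semifield $(\mathbb Z,\max,+)$.

Take a grid with $n$ rows and $m$ columns of cells. A cell in row $k$ carries the following data at its vertices, edges and centre:
$$\begin{matrix}
\tau_{2k-2}&\sigma_{2k-2}&\tau'_{2k-2}\\
\tau_{2k-1}&(x_{2k-1},x_{2k})&\tau'_{2k-1}\\
\tau_{2k}&\sigma_{2k}&\tau'_{2k}
\end{matrix}$$
Here $\tau_j=(\tau_{r,j})_{1\le r\le\lceil j/2\rceil}$, and likewise for $\sigma_j$ and $\tau'_j$. The cell also has an auxiliary vector $\sigma_{2k-1}$. Adjacent cells share their common side.

Entries with $r=0$ equal $1$, and any term containing an entry with $r>\lceil j/2\rceil$ is omitted. Put $\omega_k=\tau_{k,2k}\tau'_{k,2k}/\sigma_{k,2k}^2$, so that $\omega_0=1$. With $j\in\{2k-1,2k\}$, the rules of the cell are
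$$\tau_{r,j-1}\,\sigma_{r,j}=\tau_{r,j}\,\sigma_{r,j-1}+\tau_{r+1,j}\,\sigma_{r-1,j-1}\qquad(1\le r\le\lfloor j/2\rfloor), \tag{R1}$$
$$\tau'_{r,j}\,\sigma_{r-1,j-1}=x_j\bigl(\tau'_{r-1,j-1}\,\sigma_{r,j}+\tau'_{r,j-1}\,\sigma_{r-1,j}\bigr)\qquad(1\le r\le\lceil j/2\rceil), \tag{R2}$$
$$\omega_k=x_{2k-1}x_{2k}\,\omega_{k-1}. \tag{R3}$$

**Theorem 2.**

(a) *Over any semifield, arbitrary values on the top side, left side and centre of a cell extend uniquely to a solution of the rules. So do arbitrary values on the bottom and right sides. Both extensions are given by subtraction-free formulas using $O(k)$ operations.*

(b) *Work over $(\mathbb Z,\max,+)$. Put zeros on the left boundary of the grid, and put $x_j=\alpha_j(t)$ in column $t$. Then the vectors on the right boundary are the partial sums of the shapes in the pattern of $P(w)$. Those on the bottom boundary are the partial sums of the shapes in $Q$.*

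Thus the diagram runs backwards from $(P,Q)$ alone, with no strata to recover and no tests. Over the positive reals, the rules give a birational lifting of Berele insertion.

Rules (R1) and (R2) are forms of the known type A Bender–Knuth and RSK rules [KB, Ki, NY]. The new ingredients are the boundary rule (R3) and the solution of the combined system by minors (Proposition 7).

### 1.4 A formula for the inverse

Let $q$ be an indeterminate, let $E_{a,b}$ be the $N\times N$ matrix units, and put $D=\operatorname{diag}((-1)^a)_{a\in[N]}$. For invertible $M$ put $M^*=DM^{-1}D$. Write $\Delta_{S,T}$ for the minor with rows $S$ and columns $T$.

From the pattern of $P$, define
$$A_j=\mathrm{Id}+\sum_{1\le i<j/2}q^{\lambda^j_{i+1}-\lambda^{j-1}_i}E_{i+1,i},\qquad
B_j=\mathrm{Id}+\sum_{1\le i\le j/2}q^{\lambda^{j-1}_i-\lambda^j_i}E_{j+1-i,\,j-i},$$
$$C_k=A_{2k}A_{2k-1}B_{2k}B_{2k-1},\qquad \Pi=C_n\cdots C_1.$$
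From $Q$, with $i^\dagger=N+1-i$, define $J_t=J_t^+J_t^-$ by
$$J_t^+=\sum_{i=1}^n\Bigl(E_{i,i}+q^{\kappa_i(t)-\mu_i(t)}E_{i^\dagger,i^\dagger}+E_{i^\dagger-1,i^\dagger}\Bigr)+\sum_{i=1}^{n-1}q^{\mu_{i+1}(t)-\kappa_i(t)}E_{i+1,i},$$
$$J_t^-=\sum_{i=1}^n\Bigl(q^{\kappa_i(t)-\mu_i(t-1)}E_{i,i}+E_{i^\dagger,i^\dagger}\Bigr)+\sum_{i=1}^{n-1}\Bigl(E_{i,i+1}+q^{\mu_{i+1}(t-1)-\kappa_i(t)}E_{i^\dagger,i^\dagger-1}\Bigr).$$

**Theorem 3.** *For $j\in[N]$ and $0\le s\le m$, the number of letters $\ge j$ in $v_{s+1}\cdots v_m$ is*
$$h_j(s)=-\deg_q\Delta_{[j,N],[j,N]}\bigl(\Pi^*J_mJ_{m-1}\cdots J_{s+1}\bigr).$$
*These numbers determine the input matrix by taking differences. In particular, with $h_{N+1}=0$,*
$$c_k(w)=h_{2k}(0)-h_{2k+1}(0)-|\lambda^{2k}|+|\lambda^{2k-1}|.$$

Every minor of each factor $A_j^*$, $B_j^*$, $J_t^\pm$ is zero or a power of $q$ (§6). By Cauchy–Binet, the degree is therefore a last-passage value. It is a maximum, over sequences of subsets of $[N]$, of explicit linear forms in $(P,Q)$.

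For example, take $n=1$, $P=\varnothing$ and $Q(w)=(\varnothing,(1),\varnothing)$. The $(2,2)$ entries of $\Pi^*J_2$ and $\Pi^*J_2J_1$ are $2$ and $3q^{-1}$. Hence $w=21$.

### 1.5 A geometric interpretation

Let $V_j=\langle e_1,\dots,e_j\rangle$ be the standard flag. Let $K=\sum_kE_{2k,2k-1}$, so that $K^2=0$. Let $\Theta_a$ be the diagonal matrix with $q$ in position $a$ and $1$ elsewhere. Let $\mathcal O\subset\mathbb C(q)$ be the discrete valuation ring of functions of degree $\le0$.

**Theorem 4.** *Let $w=w_1\cdots w_f$, and let $U_0,\dots,U_f$ be generic complex upper unitriangular matrices. Put $\mathcal L=U_0\Theta_{w_1}U_1\cdots\Theta_{w_f}U_f\,\mathcal O^N$. Then the pattern of $P(w)$ is given by*
$$\bigl(\mathcal L+K(\mathcal L\cap V_j)\bigr)/\mathcal L\;\cong\;\bigoplus_i\mathcal O/q^{-\lambda^j_i}\mathcal O\qquad(j\in[N]).$$

This is a counterpart of the descriptions of Schensted's shape by generic Jordan forms due to Gansner [Ga] and Steinberg [St].

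## 2. Minors and increasing subsequences

The matrices $H(x)$ below, and their use for type A insertion, come from Noumi and Yamada [NY]. Reading combinatorial data from valuations of minors is familiar from the theory of Mirković–Vilonen cycles [Ka].

We use the Cauchy–Binet formula and Jacobi's identity
$$\Delta_{S,T}(M^*)=\Delta_{T^c,S^c}(M)/\det M. \tag{2}$$
Order $\mathbb R(q)$ by the sign at large $q$. The degree is a homomorphism from its positive elements to $(\mathbb Z,\max,+)$. We put $\deg0=-\infty$.

For $S=\{s_1<\dots<s_r\}$ and $T=\{t_1<\dots<t_r\}$, write $S\le T$ if $s_b\le t_b$ for all $b$. Call an upper triangular matrix over an ordered field *positive* if $\Delta_{S,T}>0$ whenever $S\le T$. Its other minors vanish.

For $x=(x_1,\dots,x_N)$ with positive entries, let $H(x)$ be the upper triangular matrix with entries $H(x)_{ab}=x_a\cdots x_b$ for $a\le b$. Then
$$H(x)^{-1}=\operatorname{diag}(x_a^{-1})-\sum_aE_{a,a+1}, \tag{3}$$
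$$\Delta_{S,T}(H(x))=\begin{cases}\prod_b x_{s_b}x_{s_b+1}\cdots x_{t_b}&\text{if }s_1\le t_1<s_2\le t_2<\cdots,\\0&\text{otherwise.}\end{cases} \tag{4}$$
To see (4), rescale rows and columns to reduce to $x=(1,\dots,1)$. The rows of the submatrix are then indicator vectors of final segments. They are distinct and nonzero exactly when $S$ and $T$ interlace as stated, and then the submatrix is unitriangular.

By (4), if $M$ is positive then so is $MH(x)$. The real unitriangular matrix $U=H(1,\dots,1)^N$ is positive. Indeed, if $S\le T$, we can move $s_r$ to $t_r$, then $s_{r-1}$ to $t_{r-1}$, and so on, by interlacing steps.

For a word $w$ of length $f$ and $S\le T$, put
$$g_w(S,T)=\max_{S\le R_1\le\dots\le R_f\le T}\#\{i:w_i\in R_i\}.$$
Put $g_w(S,T)=-\infty$ if $S\not\le T$. The function $g_w$ is weakly increasing in $T$, and
$$g_{wv}(S,T)=\max_R\bigl(g_w(S,R)+g_v(R,T)\bigr). \tag{5}$$

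**Lemma 5.**

(a) *If $S\subseteq[j]$ and $|S|=r$, then $g_w(S,[j-r+1,j])=G_S(w^{\le j})$.*

(b) *Let $w=v_1\cdots v_m$ as in §1, and put $q^{\alpha(t)}=(q^{\alpha_j(t)})_j$. Then $M=UH(q^{\alpha(1)})\cdots H(q^{\alpha(m)})$ satisfies $\deg\Delta_{S,T}(M)=g_w(S,T)$.*

(c) *The same holds for $M=U_0\Theta_{w_1}U_1\cdots\Theta_{w_f}U_f$, if the $U_i$ are real, positive and unitriangular.*

*Proof.* (a) Given a chain, put position $i$ into the $b$-th subsequence when $w_i$ is the $b$-th element of $R_i$. This gives an $S$-family in $w^{\le j}$.

Conversely, take such a family. If the first position of $w$ is unused, or if $w_1\in S$, put $R_1=S$. Otherwise $w_1$ begins some $u_s$ with $s<w_1$. In that case put $R_1=(S\setminus\{s\})\cup\{w_1\}$ and reindex $u_s$ by $w_1$. In both cases, what remains is an $R_1$-family in $(w_2\cdots w_f)^{\le j}$. Continuing, we get a chain of subsets of $[j]$ with $w_i\in R_i$ at every used position.

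(b) The case $m=0$ is the positivity of $U$. Let $v$ be weakly increasing with content $\alpha$, and put $\eta(R,T)=\deg\Delta_{R,T}(H(q^\alpha))$. By Cauchy–Binet and induction, it suffices to show that $g_v$ can be replaced by $\eta$ in (5).

If $R=\{r_1<r_2<\cdots\}$ interlaces $T$, move $r_1$ through $[r_1,t_1]$, then $r_2$ through $[r_2,t_2]$, and so on. This collects every letter of $v$ in these intervals. Hence $\eta\le g_v$.

For arbitrary $R\le T$, put $\tilde r_b=\max(r_b,t_{b-1}+1)$, with $t_0=0$. Then $\tilde R\ge R$, the set $\tilde R$ interlaces $T$, and $\bigcup_b[\tilde r_b,t_b]=\bigcup_b[r_b,t_b]$. Every letter counted by $g_v(R,T)$ lies in this union. So $g_v(R,T)\le\eta(\tilde R,T)$, while $g_w(S,R)\le g_w(S,\tilde R)$.

(c) Expand by Cauchy–Binet. The nonzero terms are positive, and they are indexed by the chains defining $g_w(S,T)$. The term of a chain has degree $\#\{i:w_i\in R_i\}$. ∎

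**Lemma 6.** *For $S\subseteq S'$ and any letter $a$,*
$$0\le G_S(wa)-G_S(w)\le G_{S'}(wa)-G_{S'}(w)\le1.$$

*Proof.* The outer inequalities are clear. Let $M$ represent $w$ as in Lemma 5(b), and let $M'=MH(q^{e_a})$. By (3), $M\mathcal O^N\subseteq M'\mathcal O^N$.

Let $\pi_S$ be the coordinate projection. The top exterior power of $\pi_S(M\mathcal O^N)$ is generated by the minors $\Delta_{S,T}(M)$. By Lemma 5 it equals $q^{G_S(w)}\mathcal O$. Hence $G_S(wa)-G_S(w)$ is the length of the module $\pi_S(M'\mathcal O^N)/\pi_S(M\mathcal O^N)$. This module is a quotient of the corresponding module for $S'$. ∎

## 3. Solving the local rules

### Proof of Theorem 2(a)

Put $s=\sigma_{k,2k-1}$. Write $y\propto s$ if $y$ is $s$ times a quantity already determined.

*Forwards.* For $r<k$, rule (R1) gives $\sigma_{r,2k-1}$ and then $\sigma_{r,2k}$. Rule (R2) then gives $\tau'_{r,2k-1}$ and $\tau'_{r,2k}$. The three equations with $r=k$ give, in turn,
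$$\sigma_{k,2k}\propto s,\qquad \tau'_{k,2k-1}\propto s,\qquad \tau'_{k,2k}\propto s.$$
So $\omega_k\propto s^{-1}$, and (R3) determines $s$.

*Backwards, for $k\ge2$.* Use the equations in the following order.

1. Rule (R2) at $j=2k$ gives $x_{2k}$ when $r=1$, and $\sigma_{r-1,2k-1}$ when $2\le r\le k$.
2. Rule (R2) at $j=2k-1$ gives $x_{2k-1}$ when $r=1$, and $\sigma_{r-1,2k-2}$ when $2\le r<k$. For $r=k$ it gives $\sigma_{k-1,2k-2}\propto s$.
3. Rule (R1) at $j=2k$ gives $\tau_{r,2k-1}$ for $r<k$, and $\tau_{k,2k-1}\propto s$.
4. Rule (R1) at $j=2k-1$ gives $\tau_{r,2k-2}$ for $r<k-1$. For $r=k-1$, both terms on its right side are $\propto s$, so $\tau_{k-1,2k-2}\propto s$.

So $\omega_{k-1}\propto s^{-1}$, and (R3) determines $s$.

*Backwards, for $k=1$.* Rule (R2) at $j=2$ gives $x_2$, and (R3) gives $x_1$. Then (R2) at $j=1$ gives $s$, and (R1) gives $\tau_{1,1}$.

In each direction, every equation is used exactly once and is solved by a division. This proves existence, uniqueness and the operation count. ∎

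### The solution by minors

For positive matrices $L,M$ and $r\le j$, put
$$\tau_{r,j}(L,M)=\Delta_{[r],[j-r+1,j]}(L^*KM).$$
Cauchy–Binet and (2) give
$$\tau_{r,j}(L,M)=\frac1{\det L}\sum_{I\subseteq\Omega_j,\ |I|=r}\Delta_{I^\circ,[r+1,N]}(L)\,\Delta_{I,[j-r+1,j]}(M). \tag{6}$$
This is positive for $r\le\lceil j/2\rceil$ and zero otherwise, in agreement with the convention on omitted terms.

**Proposition 7.** *Let $M$ be positive and let $M'=MH(x)$. Then*
$$\tau=\tau(M,M),\qquad\sigma=\tau(M',M),\qquad\tau'=\tau(M',M')$$
*satisfy (R1)–(R3) for every $k$.*

*Proof.* Put $X=M^*KM$, $Z=H(x)^*X$ and $X'=ZH(x)$. The three arrays consist of minors of $X$, $Z$ and $X'$ respectively.

*(R1).* Let $\rho_a$ and $\hat\rho_a$ be the rows of $X$ and $Z$. By (3), $\hat\rho_a=\rho_a/x_a+\rho_{a+1}$. Hence
$$\rho_1\wedge\hat\rho_1\wedge\dots\wedge\hat\rho_i=\rho_1\wedge\dots\wedge\rho_{i+1}.$$
Apply the Desnanot–Jacobi identity to the matrix with rows $\rho_1,\hat\rho_1,\dots,\hat\rho_r$ and columns $[j-r,j]$. It gives
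$$\tau_{r+1,j}\,\sigma_{r-1,j-1}=\tau_{r,j-1}\,\sigma_{r,j}-\tau_{r,j}\,\sigma_{r,j-1}.$$

*(R2).* The columns of $Z$ and $X'$ satisfy $\xi'_a=x_a(\xi_a+\xi'_{a-1})$, with $\xi'_0=0$. This is the case $r=1$.

For $r\ge2$, put $p=j-r+1\ge2$, $u=\xi'_p$, $W=(\xi_{p+1},\dots,\xi_{j-1})$ and $c=x_{p+1}\cdots x_{j-1}$. Let $|\cdots|$ denote the determinant formed from the top rows of a list of columns. Column operations give
$$\tau'_{r,j}=cx_j\,|u,W,\xi_j|,\qquad\tau'_{r-1,j-1}=c\,|u,W|,\qquad\tau'_{r,j-1}=c\,|u,\xi_p,W|.$$
The last equality uses $\xi'_{p-1}=u/x_p-\xi_p$. So (R2) is the three-term Plücker relation
$$|u,W,\xi_j|\,|\xi_p,W|=|u,W|\,|\xi_p,W,\xi_j|+|u,\xi_p,W|\,|W,\xi_j|.$$

*(R3).* Put $p(M)=\Delta_{\Omega_{2k},[k+1,2k]}(M)$ and $d(M)=M_{11}\cdots M_{2k,2k}$. Only $I=\Omega_{2k}$ contributes to the Cauchy–Binet expansion of $\tau_{k,2k}(L,M)$. Applying (2) to the leading $2k\times2k$ block of $L$ gives
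$$\tau_{k,2k}(L,M)=p(L)\,p(M)/d(L).$$
Therefore $\omega_k=d(M')/d(M)=x_1\cdots x_{2k}$. ∎

## 4. One Berele insertion satisfies the rules

**Proposition 8.** *Suppose Berele insertion of the letter $a$ changes the pattern $(\lambda^j)$ into $(\nu^j)$. Put*
$$\tau_{r,j}=\sum_{i\le r}\lambda^j_i,\qquad\tau'_{r,j}=\sum_{i\le r}\nu^j_i,\qquad x_j=\mathbf 1_{j=a}.$$
*Then there is an array $\sigma$ for which (R1)–(R3) hold over $(\mathbb Z,\max,+)$ for every $k$.*

*Proof.* We use the description of bumping and sliding on patterns, as in [Nt], and recall it where needed.

We will choose integer vectors $\gamma^j$ of length $\lceil j/2\rceil$ and put $\sigma_{r,j}=\sum_{i\le r}\gamma^j_i$. Write $\delta=\tau-\sigma$ and $\varepsilon=\tau'-\sigma$; both vanish for $r=0$. The tropical rules become
$$\delta_{r,j}=\min\bigl(\delta_{r,j-1},\ \delta_{r-1,j-1}+\lambda^{j-1}_r-\lambda^j_{r+1}\bigr)\qquad(j\ge2r), \tag{7}$$
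$$\varepsilon_{r,j}=\mathbf 1_{j=a}+\max\bigl(\varepsilon_{r-1,j-1},\ \varepsilon_{r,j-1}-\gamma^j_r+\gamma^{j-1}_r\bigr)\qquad(j\ge2r-1), \tag{8}$$
$$\delta_{l,2l}+\varepsilon_{l,2l}=\mathbf 1_{a\le2l}\qquad(1\le l\le n). \tag{9}$$
The second term is omitted in (7) when $j=2r$, and in (8) when $j=2r-1$.

Ordinary row insertion leaves $\lambda^j$ unchanged for $j<a$. For $j\ge a$ it adds a box to $\lambda^j$ in some row $i_j$, with $i_a=1$. For $j>a$, write $i=i_{j-1}$. The box added to $\lambda^{j-1}$ previously held a letter $j$ exactly when $\lambda^j_i>\lambda^{j-1}_i$, and that letter is then bumped to the next row. Hence
$$i_j=i\ \text{ if }\lambda^j_i=\lambda^{j-1}_i,\qquad i_j=i+1\ \text{ otherwise}. \tag{10}$$

**Case 1: no cancellation.** Take $\gamma^j=\lambda^j$. Then $\delta=0$, and (7) follows from interlacing. We have $\varepsilon_{r,j}=0$ for $j<a$ and $\varepsilon_{r,j}=\mathbf 1_{r\ge i_j}$ for $j\ge a$. This gives (9), since $\nu^{2l}$ has at most $l$ parts.

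For $j\le a$, equation (8) follows from interlacing. Let $j>a$ and $i=i_{j-1}$. Both sides of (8) are $0$ for $r<i$ and $1$ for $r>i$. For $r=i$ the second term is present, because $i\le\lceil(j-1)/2\rceil$. The right side is then $\max(0,1-\lambda^j_i+\lambda^{j-1}_i)$, which equals the left side by (10).

**Case 2: a $k$-cancellation.** Here $a\le2k-1$, $i_{2k-1}=k$, and
$$\lambda^{2k}_k>\lambda^{2k-1}_k. \tag{11}$$
For $j\le2k-2$, the shape $\nu^j$ is as in ordinary insertion. Also $\nu^{2k-1}=\lambda^{2k-1}$.

For $j\ge2k$, the shape $\nu^j$ is $\lambda^j$ with a box removed from some row $p_j$. We have $p_{2k}=k$, since all letters below row $k$ exceed $2k$. For $j>2k$, write $p=p_{j-1}$. After the letters $<j$ have slid, the hole is at $(p,\lambda^{j-1}_p)$. If the box below holds $j$, the hole moves down. Otherwise it moves right through the letters $j$ of row $p$, if there are any. Hence
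$$p_j=p+1\ \text{ if }\lambda^j_{p+1}=\lambda^{j-1}_p,\qquad p_j=p\ \text{ otherwise}. \tag{12}$$

Take $\gamma^j=\lambda^j$ for $j\le2k-2$, and $\gamma^j=\nu^j$ for $j\ge2k$. Take $\gamma^{2k-1}=\lambda^{2k-1}-e_k$; its last entry may be $-1$. Put $p_{2k-1}=k$. Then
$$\delta_{r,j}=\mathbf 1_{r\ge p_j}\quad(j\ge2k-1),\qquad\varepsilon_{r,j}=\mathbf 1_{r\ge i_j}\quad(a\le j\le2k-1),$$
and they vanish for all other $j$.

*Equation (9).* For $l<k$ it holds as in Case 1. For $l\ge k$ we have $\delta_{l,2l}=1$ and $\varepsilon_{l,2l}=0$.

*Equation (7).* For $j\le2k$ and $r<k$, both sides are $0$. For $(r,j)=(k,2k)$, both are $1$. Let $j>2k$ and $p=p_{j-1}$. Both sides are $0$ for $r<p$ and $1$ for $r>p$. For $r=p$ the right side is $\min(1,\lambda^{j-1}_p-\lambda^j_{p+1})$, which equals the left side by (12). This includes the case $j=2p$ of an omitted term, since then $\lambda^j_{p+1}=0<\lambda^{j-1}_p$.

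*Equation (8).* For $j\le2k-1$ the check of Case 1 applies, because the altered entry $\gamma^{2k-1}_k$ occurs only in an omitted term. For $(r,j)=(k,2k)$ the right side is $\max(0,1-\lambda^{2k}_k+\lambda^{2k-1}_k)$, which is $0$ by (11). In the remaining cases all the $\varepsilon$'s involved vanish and $\gamma^j_r\ge\gamma^{j-1}_r$. ∎

## 5. Proofs of Theorems 1, 2(b) and 4

### Proof of Theorem 1

Let $w=w_1\cdots w_f$ and $M_t=UH(q^{e_{w_1}})\cdots H(q^{e_{w_t}})$. We claim that the numbers $\deg\tau_{r,j}(M_t,M_t)$ are the partial sums of the pattern of $P(w_1\cdots w_t)$.

For $t=0$ both arrays are zero. By Propositions 7 and 8, both evolve by the tropical local rules with the same input. By Theorem 2(a) this evolution is unique, which proves the claim.

Now let $L$ and $M$ represent words $w'$ and $w$ as in Lemma 5(b) or (c). Since $\det L=q^{|w'|}$, taking degrees in (6) gives
$$\deg\tau_{r,j}(L,M)=\max_{I\subseteq\Omega_j,\ |I|=r}\bigl(G_I(w^{\le j})+G_{I^\circ}(w')-|w'|\bigr). \tag{13}$$
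With $L=M=M_f$, this is (1). ∎

### Proof of the Corollary

For $S\subseteq[2k]$ we have
$$G_{S\cup[2k+1,N]}(w)-|w|=G_S(w^{\le2k})-|w^{\le2k}|, \tag{14}$$
because all letters $>2k$ can be covered by constant subsequences.

(a) Take $(r,j)=(k,2k)$ in (1). Use (14) and $|\lambda^{2k}|=|w^{\le2k}|-2(c_1+\dots+c_k)$.

(b) The entry in a given box never increases under Schensted insertion, so a violation of the symplectic condition persists. Thus a word $u$ has a symplectic Schensted tableau exactly when it causes no cancellation. By (a), this means $G_\Omega(u)=|u|$. The longest such subword of $w$ has length $G_\Omega(w)$. Now apply (a) to $w$ with $k=n$.

(c) Take $(r,j)=(1,N)$ in (1). We have $G_{\{2k-1\}}(w)=\ell_k$. By (14) and Greene's theorem, $G_{[N]\setminus\{2k\}}(w)-|w|=-d_k$. ∎

### Proof of Theorem 2(b)

Put
$$M_t=UH(q^{\alpha(1)})\cdots H(q^{\alpha(t)}). \tag{15}$$
By Proposition 7 and uniqueness, the grid is filled by the degrees of $\tau(M_t,M_t)$ and $\tau(M_t,M_{t-1})$. By (13) and Theorem 1, the first array gives the pattern of $P(v_1\cdots v_t)$. It remains to show that
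$$\deg\tau_{r,N}(M_t,M_{t-1})=\kappa_1(t)+\dots+\kappa_r(t). \tag{16}$$

By part (a) of the Corollary, a letter causes no cancellation exactly when it increases $G_\Omega$. In that case an optimal $\Omega$-family uses it, and a next letter that is weakly larger can be appended to the same subsequence. Hence $v_t=v'v''$, where every letter of $v'$ causes a cancellation and no letter of $v''$ does.

Put $u=v_1\cdots v_{t-1}$. For $I\subseteq\Omega$ we have $I\subseteq\Omega\subseteq I^\circ$. Lemma 6 therefore gives
$$G_I(u)=G_I(uv'),\qquad G_{I^\circ}(uv_t)-|uv_t|=G_{I^\circ}(uv')-|uv'|.$$
Substitute these into (13). By Theorem 1, the left side of (16) is the $r$-th partial sum of the shape of $P(uv')$. That shape is $\kappa(t)$. ∎

### Proof of Theorem 4

Let $M=U_0\Theta_{w_1}U_1\cdots\Theta_{w_f}U_f$. Let $Y_j$ consist of the first $j$ columns of $M^{-1}KM$. Since $M$ preserves $V_j$, the matrix $Y_j$ has rank $\lceil j/2\rceil$, and the module in the theorem is isomorphic to $(\mathcal O^N+Y_j\mathcal O^j)/\mathcal O^N$.

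By the Smith normal form, it suffices to show that the largest degree of an $r\times r$ minor of $Y_j$ is $\lambda^j_1+\dots+\lambda^j_r$.

Suppose first that the $U_i$ are real and positive. Since $DK=K$, we have $M^{-1}KM=DM^*KM$. So for $T\subseteq[j]$,
$$\Delta_{S,T}(Y_j)=\pm q^{-f}\sum_{I\subseteq\Omega_j,\ |I|=r}\Delta_{I^\circ,S^c}(M)\,\Delta_{I,T}(M).$$
By Lemma 5(c) and the monotonicity of $g_w$, the degree is largest for $S=[r]$ and $T=[j-r+1,j]$. There it has the required value, by (13) and Theorem 1.

In general, each minor is a Laurent polynomial in $q$ whose coefficients are polynomials in the entries of the $U_i$. The positive tuples form a nonempty open subset of the real unitriangular tuples, so they are Zariski dense. Hence the coefficients above the required degree vanish identically. The coefficient of the required degree in the minor just identified is a nonzero polynomial, so it is nonzero generically. ∎

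## 6. Proof of Theorem 3

We factor a positive matrix as $M=\Phi\,\widetilde\Pi$. The factor $\widetilde\Pi$ depends only on $\tau(M,M)$, and the evolution of $\Phi$ depends only on the bottom boundary of the grid.

### Step 1: distinguished vectors

Let $L,M$ be positive, with columns $\mathbf l_a$ and $\mathbf m_a$. Put $F_i(L)=\langle\mathbf l_i,\dots,\mathbf l_N\rangle$. For $1\le i\le\lfloor j/2\rfloor+1$, put
$$z^j_i=\tau_{i,j}(L,M)/\tau_{i-1,j}(L,M).$$
Recall that $L^{-1}KM=DL^*KM$. Since $\tau_{i-1,j}(L,M)\ne0$, the space
$$\{u\in\langle\mathbf m_{j-i+1},\dots,\mathbf m_j\rangle:\ Ku\in F_i(L)\} \tag{17}$$
is a line. It contains a unique vector $u^j_i$ in which $\mathbf m_{j-i+1}$ has coefficient $1$.

In the minor $\tau_{i,j}(L,M)$, replace the first column by $L^*Ku^j_i$ and expand along it. This shows that the $i$-th coordinate of $L^*Ku^j_i$ is $(-1)^{i-1}z^j_i$. Hence
$$Ku^j_i\in-z^j_i\,\mathbf l_i+F_{i+1}(L). \tag{18}$$
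For $i\le\lceil j/2\rceil$ we have $z^j_i>0$, and we put $b^j_i=-Ku^j_i/z^j_i$. For these $i$, a vector $u$ of the line (17) is determined by the coefficient of $\mathbf l_i$ in $Ku$.

### Step 2: changing the level $j$

Take $L=M$. The vector $b^{2k}_k$ lies in $\mathbf m_k+F_{k+1}(M)$ and in $V_{2k}=\langle\mathbf m_1,\dots,\mathbf m_{2k}\rangle$. It is killed by $K$. Therefore
$$u^{2k}_{k+1}=b^{2k}_k,\qquad Ku^{2k}_{k+1}=0. \tag{19}$$

For $i\le j/2$, the difference $u^{j-1}_i-u^j_{i+1}$ lies in the line (17). Comparing coefficients by (18), and then applying $-K/z^{j-1}_i$, gives
$$u^{j-1}_i=u^j_{i+1}+\frac{z^{j-1}_i}{z^j_i}\,u^j_i,\qquad
b^{j-1}_i=b^j_i+\frac{z^j_{i+1}}{z^{j-1}_i}\,b^j_{i+1}. \tag{20}$$
The last term is absent when $j=2i$.

Define $\widetilde A_j,\widetilde B_j,\widetilde C_k,\widetilde\Pi$ as in §1.4, with $z^j_i$ in place of $q^{\lambda^j_i}$. Let $\Phi_k$ be the matrix with columns
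$$b^{2k}_1,\dots,b^{2k}_k,\ u^{2k}_k,\dots,u^{2k}_1,\ \mathbf m_{2k+1},\dots,\mathbf m_N.$$
We claim that $\Phi_k\widetilde C_k=\Phi_{k-1}$. By (20), the four factors of $\widetilde C_k$ act on the columns as follows.

1. $\widetilde A_{2k}$ turns the first $k-1$ columns into $b^{2k-1}_1,\dots,b^{2k-1}_{k-1}$. Column $k$ already equals $b^{2k-1}_k$.
2. $\widetilde A_{2k-1}$ turns the first $k-1$ columns into $b^{2k-2}_1,\dots,b^{2k-2}_{k-1}$.
3. By (19), columns $k,\dots,2k$ are $u^{2k}_{k+1},\dots,u^{2k}_1$. The matrix $\widetilde B_{2k}$ turns them into $u^{2k-1}_k,\dots,u^{2k-1}_1,\mathbf m_{2k}$.
4. $\widetilde B_{2k-1}$ turns these into $u^{2k-2}_{k-1},\dots,u^{2k-2}_1,\mathbf m_{2k-1},\mathbf m_{2k}$.

Here we used $u^j_1=\mathbf m_j$. This proves the claim. Put $\Phi=\Phi_n$. Since $\Phi_0=M$, we obtain
$$M=\Phi\,\widetilde\Pi, \tag{21}$$
with $\widetilde\Pi$ lower unitriangular.

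### Step 3: changing the time

Let $M'=MH(x)$ and take $j=N$ throughout. Denote the objects of Step 1 by

- $u_i,b_i,z_i$ for the pair $(M,M)$;
- $\hat u_i,\hat b_i,y_i$ for the pair $(M',M)$;
- $u'_i,b'_i,z'_i$ for the pair $(M',M')$.

By (3), $\mathbf m_a=\mathbf m'_a/x_a-\mathbf m'_{a-1}$. So for $a\ge2$,
$$\mathbf m_a+F_{a+1}(M)\subseteq-\mathbf m'_{a-1}+F_a(M'). \tag{22}$$

For $1\le i<n$, the vector $u_{i+1}-\hat u_{i+1}$ lies in $F_{N+1-i}(M)$. By (18) and (22), its image under $K$ lies in $z_{i+1}\mathbf m'_i+F_{i+1}(M')$. It is therefore a multiple of $\hat u_i$, and
$$u_{i+1}=\hat u_{i+1}-\frac{z_{i+1}}{y_i}\,\hat u_i,\qquad b_{i+1}=\frac{y_{i+1}}{z_{i+1}}\,\hat b_{i+1}-\hat b_i. \tag{23}$$
Also $u_1=\hat u_1$ and $b_1=(y_1/z_1)\hat b_1$.

For $1\le i\le n$, the vector $\hat u_i+u'_{i+1}$ lies in $F_{N+1-i}(M')$ by (22). Its image under $K$ lies in $-y_i\mathbf m'_i+F_{i+1}(M')$. It is therefore a multiple of $u'_i$, and
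$$\hat u_i=\frac{y_i}{z'_i}\,u'_i-u'_{i+1},\qquad\hat b_i=b'_i-\frac{z'_{i+1}}{y_i}\,b'_{i+1}. \tag{24}$$
For $i=n$, (19) shows that $u'_{n+1}=b'_n$ and that the last term of the second equation is absent.

Define $\widetilde J^\pm$ as in §1.4, with $z_i,y_i,z'_i$ in place of $q^{\mu_i(t-1)},q^{\kappa_i(t)},q^{\mu_i(t)}$. Let $\hat\Phi=(\hat b_1,\dots,\hat b_n,\hat u_n,\dots,\hat u_1)$. Equations (23) and (24) say that $\Phi=\hat\Phi\,D\widetilde J^-D$ and $\hat\Phi=\Phi'D\widetilde J^+D$. Thus, with $\widetilde J=\widetilde J^+\widetilde J^-$,
$$\Phi=\Phi'\,D\widetilde JD. \tag{25}$$

### Step 4: taking minors and degrees

Apply (21) and (25) to the matrices $M_t$ of (15), writing $H_t=H(q^{\alpha(t)})$. With subscripts now denoting time, we get
$$D\bigl(\widetilde\Pi_m^*\,\widetilde J_m\cdots\widetilde J_{s+1}\bigr)D=M_m^{-1}M_s\widetilde\Pi_s^{-1}=(H_{s+1}\cdots H_m)^{-1}\,\widetilde\Pi_s^{-1}.$$
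The right side is an upper triangular matrix times a lower unitriangular matrix. Its trailing principal minors are therefore those of the first factor. Hence
$$\Delta_{[j,N],[j,N]}\bigl(\widetilde\Pi_m^*\,\widetilde J_m\cdots\widetilde J_{s+1}\bigr)=q^{-\sum_{t>s}\sum_{a\ge j}\alpha_a(t)}. \tag{26}$$

It remains to remove the tildes. By Theorem 1, (13) and (16), the nonzero entries of $\widetilde A_j,\widetilde B_j$ (at time $m$) and of $\widetilde J^\pm_t$ have the same degrees as the corresponding entries of $A_j,B_j,J^\pm_t$. All these entries are positive.

Each of these matrices $Z$ is tridiagonal, with $Z_{a,a+1}Z_{a+1,a}=0$ for every $a$. In the expansion of a minor of a tridiagonal matrix, a nonzero term with an inversion must contain such a product. Therefore
$$\Delta_{S,T}(Z)=\prod_bZ_{s_b,t_b}.$$
By (2), the minors of $A_j^*$ and $B_j^*$ are minors of $A_j$ and $B_j$, and likewise with tildes.

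Finally, $\Pi^*=C_1^*\cdots C_n^*$, where $C_k^*=B_{2k-1}^*B_{2k}^*A_{2k-1}^*A_{2k}^*$. So the Cauchy–Binet expansion of the left side of (26) has only nonnegative terms, and removing the tildes changes the degree of none of them. This proves the formula for $h_j(s)$.

The formula for $c_k$ follows, because $c_k$ is the number of letters $2k$ in $w$ minus the number in $P$. ∎
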